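\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}

\title{A short proof of the classification of Cayley merged Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Jajcay determined the regular groups of automorphisms of the merged Johnson graphs. Starting from the known full automorphism groups, their proof uses the classifications of $k$-homogeneous, set-transitive and $2$-transitive groups, and the ATLAS. From the same starting point we give a short proof that uses none of these. It includes an elementary determination of the sharply $k$-homogeneous groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a set of size $n$, let $2\le k\le n/2$, and let $\emptyset\ne I\subseteq\{1,\dots,k\}$. The \emph{merged Johnson graph} $J=J(n,k)_I$ has the $k$-subsets of $N$ as vertices, with $K$ and $L$ adjacent when $|K\setminus L|\in I$.

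For a finite near-field $F$, the group $AGL_1(F)$ consists of the maps $t\mapsto ta+b$ with $a\ne0$. If $|F|\equiv3\pmod4$, the maps for which $a$ is a square form a subgroup $AHL_1(F)$ of index $2$. We prove the following theorem, which determines when $J$ is a Cayley graph and for which groups.

\begin{theorem}[Jones and Jajcay {\cite[Theorem 1.1]{JJ}}]\label{main}
The graph $J$ has a regular group $G$ of automorphisms if and only if one of the following holds:
\begin{enumerate}
\item $n\equiv3\pmod4$ is a prime power, $k=2$, $I$ is arbitrary, and $G\cong AHL_1(F)$ acting on a Dickson near-field $N=F$;
\item $n=8$, $k=3$, $I$ is arbitrary, and $G\cong AGL_1(8)$ acting on $N=\mathbb F_8$;
\item $n=32$, $k=3$, $I$ is arbitrary, and $G\cong A\Gamma L_1(32)$ acting on $N=\mathbb F_{32}$;
\item $I=\{1,\dots,k\}$, and $G$ is any group of order $\binom nk$, acting on itself by right multiplication;
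\item $n=2k$, $I=\{k\}$ or $\{1,\dots,k-1\}$, and $G$ is any group of order $\binom nk$, acting on itself by right multiplication.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Godsil \cite{God} settled the Kneser graphs ($I=\{k\}$), and Dobson and Malni\v c \cite{DoMa} the Johnson graphs ($I=\{1\}$). Mirafzal \cite{Mir} gave an elementary proof for Kneser graphs of even order with $n$ odd or $k$ even.

The only complete proof of Theorem~\ref{main} that I know is that of \cite{JJ}. It starts from Jones's earlier description of $\Aut J$ \cite{Jon}. For subgroups of $S_n$ it follows Godsil in quoting the classification of $k$-homogeneous groups that are not $k$-transitive, due to Livingstone and Wagner \cite{LW} and Kantor \cite{Kan}. That classification rests on the Feit--Thompson theorem and on theorems of Bender. For $n=2k$ and $n=2k+1$ the proof uses the Beaumont--Peterson classification of set-transitive groups, a case analysis of induced subgraphs, and an inspection of all $2$-transitive groups, whose list depends on the classification of finite simple groups. For $(n,k)=(12,4)$ it uses ATLAS data on $O^-_{10}(2)$.

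\subsection*{What is new}
The contribution is the proof. Each of these ingredients is replaced by a direct argument.
\begin{itemize}
\item For subgroups of $S_n$, a count of signs excludes all $k\ge4$, and a count of square roots settles $k=3$ (Proposition~\ref{sharp}).
\item For $n=2k$ and $n=2k+1$, one divisibility argument suffices, apart from a glance at $n=6$ (Lemma~\ref{equi}).
\item For $(n,k)=(12,4)$, a regular group would give a $5$-colouring of a graph containing $K_9$ (Lemma~\ref{495}). Nothing about the orthogonal group is needed.
\end{itemize}

\subsection*{What is quoted}
Like \cite{JJ}, we take the full automorphism groups as known and do not reprove them. We need only the following part of that result, which makes no assertion about regular subgroups. An \emph{equipartition} is an unordered partition into two sets of equal size.

\begin{thmA}[Jones {\cite[Theorem 2]{Jon}}]
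If $n,k,I$ are not as in {\rm(4)} or {\rm(5)}, then one of the following holds:
\begin{enumerate}
\item[(a)] $\Aut J=S_n$, acting naturally;
\item[(b)] $(n,k)=(12,4)$ and $I=\{1,3\}$ or $\{2,4\}$;
\item[(c)] $n=2k+1$, $I$ is invariant under $i\mapsto k+1-i$, and $\Aut J$ acts on the vertices as $S_{n+1}$ acts on the equipartitions of $n+1$ points;
\item[(d)] $n=2k$ and $\Aut J=M\rtimes S_n$, where $S_n$ acts naturally and $M$ preserves every pair $\{K,N\setminus K\}$. Moreover $|M|=2$ unless $I\setminus\{k\}$ is invariant under $i\mapsto k-i$.
\end{enumerate}
\end{thmA}

Everything else that we use is textbook material. This includes the following facts; see \cite{Isa} for the first two.
\begin{enumerate}
\item[(F1)] (Frobenius.) Let $B$ be a transitive group in which only the identity fixes two points. The identity and the fixed-point-free elements form a regular normal subgroup $Q$. Every non-trivial irreducible character of $Q$ induces irreducibly to $B$.
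\item[(F2)] The degree of an irreducible character divides the group order. A group of odd order has no non-trivial real irreducible character. The number of square roots of $g$ in a group $G$ is $\sum_{\chi\in\Irr G}\nu(\chi)\chi(g)$. Here the Frobenius--Schur indicator $\nu(\chi)$ is $0$ if $\chi$ is not real, and is $1$ if $\chi$ is afforded by a real representation.
\item[(F3)] (Zassenhaus; see \cite[\S7.6]{DM}.) The finite sharply $2$-transitive groups are the groups $AGL_1(F)$ over finite near-fields $F$. Each such $F$ has prime-power order, and is a Dickson near-field unless it is one of seven exceptions, all of square order.
\end{enumerate}
Fact (F3) serves only to name the groups in (1). Burnside's normal complement theorem and the eigenvalues of the Johnson scheme are recalled in Lemma~\ref{495}.

\section{Three counting lemmas}

A permutation group is \emph{$k$-homogeneous} if it is transitive on $k$-sets. For $d=2$, the first lemma is the observation used in \cite{Mir}.

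\begin{lemma}\label{fix}
Let $P\le S_n$ have prime-power order $d$, and let $0\le k\le n$. Then $P$ stabilises some $k$-set if $d\mid k$, or if $P$ fixes a point and $d\mid k-1$. In particular, an involution with a fixed point stabilises a set of every size up to $n$.
\end{lemma}

\begin{proof}
Suppose $d\mid k$, and collect the orbits of $P$ in decreasing order of length. At each stage the length of the next orbit divides both $k$ and the number of points already collected. So that number cannot jump over $k$. For the second case, set the fixed point aside and apply the first.
\end{proof}

The next lemma is due to Livingstone and Wagner \cite{LW}. We include the standard linear algebra proof.

\begin{lemma}\label{down}
If $2\le k\le n/2$, a $k$-homogeneous group of degree $n$ is $(k-1)$-homogeneous.
\end{lemma}

\begin{proof}
For a real function $f$ on $(k-1)$-sets, define $Uf(K)=\sum_{X\subset K}f(X)$ on $k$-sets and $Df(Y)=\sum_{X\supset Y}f(X)$ on $(k-2)$-sets. Expanding the squares gives
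\[\|Uf\|^2=\|Df\|^2+(n-2k+2)\|f\|^2.\]
So $U$ is injective. It maps invariant functions to invariant functions, so there are at most as many orbits on $(k-1)$-sets as on $k$-sets.
\end{proof}

Invariant orientations are a classical tool for homogeneous groups (compare \cite{Cam}). We apply a second moment count to them.

\begin{lemma}\label{sign}
Let $j\in\{2,3\}$, and let $G$ be $(j+1)$-homogeneous of degree $n\ge2j+2$. Then some element of $G$ stabilises a $j$-set and induces a transposition on it.
\end{lemma}

\begin{proof}
By Lemma~\ref{down}, $G$ is $i$-homogeneous for all $i\le j$. It is also $(j-1)$-transitive: this is clear for $j=2$, and for $j=3$ it follows from the case $j=2$ of the lemma.

Suppose the conclusion fails. Order one $j$-set, up to even permutations, and transport this orientation by $G$. This orients every $j$-set unambiguously. We obtain a $G$-invariant alternating function $\omega$, with values $\pm1$, on $j$-tuples of distinct points.

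The sum $\sum_{y\notin X}\omega(X,y)$ is the same for all $(j-1)$-tuples $X$ of distinct points. Its total over all $X$ is zero because $\omega$ is alternating, so each such sum is zero. Squaring it shows that the sign $\omega(X,y)\omega(X,z)$, for distinct $y,z\notin X$, has mean $-1/(n-j)$.

This sign depends only on the sets $X$ and $\{y,z\}$. Each $(j+1)$-set splits as $X\cup\{y,z\}$ in $\binom{j+1}2$ ways. By homogeneity the sum of the corresponding signs is the same for all $(j+1)$-sets, so it equals $-\binom{j+1}2/(n-j)$. For $j=2$ this is a sum of three signs lying strictly between $-1$ and $0$. For $j=3$ it is a sum of six signs lying strictly between $-2$ and $0$. Both are impossible.
\end{proof}

\section{Regular subgroups of $S_n$}

\begin{lemma}\label{abel}
Let $B$ and $Q$ be as in {\rm(F1)}, with $|B|$ odd, and put $h=|B:Q|$. If $|Q|=2h+1$ or $6h+1$, then $Q$ is abelian.
\end{lemma}

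\begin{proof}
Let $1\ne u\in Q$. An element of $B\setminus Q$ fixes exactly one point, so it cannot commute with $u$. Thus $u$ has $hc$ conjugates in $B$, where $c=|Q:C_Q(u)|$. Since $|B|$ is odd, $u^{-1}$ lies in a different class of the same size, so $2hc\le|Q|-1$. If $|Q|=2h+1$, then $c=1$. If $|Q|=6h+1$, then $c\le3$ and $c$ divides $6h+1$, so again $c=1$.
\end{proof}

In the next proof, the case $k=3$ uses the Brauer--Suzuki device of inducing a difference of two characters. Feit \cite{Feit} applied this to $2$-transitive groups in which only the identity fixes three points, and Glauberman \cite{Gla} applied the Frobenius--Schur formula to the same groups. Our argument is short because $3$ divides $n-2$ but does not divide $|G|$.

\begin{proposition}\label{sharp}
If $G\le S_n$ is regular on $k$-sets, where $2\le k\le n/2$, then $n$, $k$ and $G$ are as in {\rm(1)}, {\rm(2)} or {\rm(3)} of Theorem~\ref{main}.
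\end{proposition}

\begin{proof}
By Lemma~\ref{down}, $G$ is $j$-homogeneous for all $j\le k$. By Lemma~\ref{fix}, point stabilisers have odd order, and no prime divisor of $k$ divides $|G|$.

\medskip\noindent\textbf{The case $k\ge4$.}
Lemma~\ref{sign} with $j=3$ gives an element of even order that fixes a point. This is a contradiction.

\medskip\noindent\textbf{The case $k=2$.}
Here $G$ is transitive of odd order $n(n-1)/2$, so $n\equiv3\pmod4$. Only the identity fixes two points. By Lemma~\ref{abel}, $G=Q\rtimes H$, where $Q$ is abelian and regular and $H$ is a point stabiliser.

Identify $N$ with $Q$, written additively. Then $H$ is a group of automorphisms of odd order $(n-1)/2$. It is semiregular on $Q\setminus\{0\}$ and sends no $u\ne0$ to $-u$. Hence $H\times\langle-1\rangle$ is regular on $Q\setminus\{0\}$, and $Q\rtimes(H\times\langle-1\rangle)$ is sharply $2$-transitive. By (F3) this group is $AGL_1(F)$, where $F$ is a Dickson near-field because $n$ is not a square. Having odd order, $G$ is its unique subgroup of index $2$, namely $AHL_1(F)$.

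\medskip\noindent\textbf{The case $k=3$.}
By Lemma~\ref{sign}, some $t\in G$ interchanges two points $x$ and $y$, so $G$ is $2$-transitive. Put $B=G_x$, $H=G_{xy}$ and $h=|H|$. From $|G|=\binom n3$ we get
\[n=6h+2.\]
Only the identity fixes three points. By Lemma~\ref{abel}, $B=Q\rtimes H$, where $Q$ is abelian and regular on $N\setminus\{x\}$. Since $G=B\cup BtB$, Mackey's formula for class functions $\alpha,\beta$ on $B$ reads
\begin{equation}\label{mackey}
\langle\alpha^G,\beta^G\rangle=\langle\alpha,\beta\rangle+\langle(\alpha_H)^t,\beta_H\rangle. \tag{$*$}
\end{equation}
In Steps 1 and 2, $\chi$ is any real irreducible character of $G$.

\smallskip
\emph{Step 1: all non-trivial irreducible characters of $Q$ have the same multiplicity in $\chi_Q$.}

Let $\lambda,\lambda'$ be two of them, and put $\alpha=\lambda^B-\lambda'^B$. We must show that $\langle\chi,\alpha^G\rangle=0$, and may assume $\alpha\neq0$. By (F1) and (F2), $\lambda^B$ and $\lambda'^B$ are irreducible and not real. They have degree $h$ and vanish outside $Q$, so $\alpha_H=0$. Now \eqref{mackey} gives
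\[\langle\alpha^G,\alpha^G\rangle=2,\qquad \langle\alpha^G,\overline\alpha^{\,G}\rangle=\langle\alpha,\overline\alpha\rangle\le0.\]
As $\alpha^G(1)=0$, the first relation gives $\alpha^G=\psi-\psi'$ with $\psi,\psi'$ distinct and irreducible. If either were real, then $\psi\ne\overline{\psi'}$, and the second inner product would be positive. So $\chi$ is neither of them, as required.

\smallskip
\emph{Step 2: either $\chi$ is a constituent of $1_B^G$, or $\chi=\mu^G$ for some $\mu\in\Irr(B/Q)$.}

The group $Q$ has $6h$ non-trivial irreducible characters, all linear. So Step 1 gives $\chi(1)\equiv\langle\chi_Q,1\rangle\pmod3$. But $\chi(1)$ divides $|G|$, which is prime to $3$. Hence $\langle\chi_Q,1\rangle>0$, and $\chi$ is a constituent of $\mu^G$ for some $\mu\in\Irr(B/Q)$.

Suppose $\mu\ne1$, so that $\mu\ne\overline\mu$. Being real, $\chi$ is also a constituent of $\overline\mu^{\,G}$. Since $\mu_H$ is irreducible, \eqref{mackey} forces $(\mu_H)^t=\overline\mu_H\ne\mu_H$. A second use of \eqref{mackey} gives $\langle\mu^G,\mu^G\rangle=1$, so $\chi=\mu^G$.

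\smallskip
\emph{Step 3: every square in $G$ fixes a point, and $g^2=1$ has exactly $n$ solutions.}

Let $\theta(g)$ be the number of square roots of $g$. The permutation character $1_B^G$ is the sum of two distinct irreducible characters, both with indicator $1$. So by (F2) and Step 2,
\[\theta=\xi^G\quad\text{for some class function $\xi$ of $B/Q$.}\]
In particular $\theta$ vanishes on elements without fixed points.

Now let $1\ne u\in Q$. Its only fixed point is $x$, so $\theta(u)=\xi(u)=\xi(1)$. Any square root of $u$ commutes with $u$, so it fixes $x$ and lies in $B$. As $|B|$ is odd, $\theta(u)=1$. Hence $\theta(1)=n\xi(1)=n$.

\smallskip
\emph{Step 4: identification of $G$.}

Suppose an odd prime $p$ divides $n$. An element of order $p$ is a square, so it fixes a point. It then fixes at least $p\ge3$ points, which is impossible. Thus $n=2^d$ for some $d$.

Since point stabilisers have odd order, a Sylow $2$-subgroup $E$ of $G$ is regular on $N$. By Step 3 every square in $E$ is trivial, and so $E$ consists of all $n$ solutions of $g^2=1$. Hence $E$ is elementary abelian and normal.

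Identify $N$ with $E$, taking $x=0$, so that $B\le GL(E)$. The abelian group $Q$ is regular on the non-zero vectors. By Schur's lemma it is the multiplicative group of a field $F\subseteq\operatorname{End}(E)$ of order $n$. Identify $F$ with $E$ by $a\mapsto ya$. As $H$ fixes $y$ and normalises $F$, it acts by field automorphisms. Thus $AGL_1(n)\le G\le A\Gamma L_1(n)$ and $h\le d$. Finally,
\[2^d=6h+2\le6d+2\]
gives $d\le5$, so $(n,h)=(8,1)$ or $(32,5)$. These are conclusions (2) and (3).
\end{proof}

\section{The larger automorphism groups}

\begin{lemma}\label{equi}
Let $m\ge4$. No subgroup $H\le S_{2m}$ of order dividing $\binom{2m}m$ is transitive on equipartitions.
\end{lemma}

\begin{proof}
Suppose $H$ is transitive on the $\frac12\binom{2m}m$ equipartitions. Then the stabiliser of an equipartition, and hence of an $m$-set, has order at most $2$.

The number $m$ has a divisor $d$ equal to $4$ or an odd prime. If $H$ were transitive on points, it would have a subgroup of order $d$, which would stabilise an $m$-set by Lemma~\ref{fix}. So $H$ has an orbit $X$ with $|X|\le m$. Some equipartition has $X$ inside one part, and hence all do. Therefore $|X|=1$.

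It follows that $H$ is $(m-1)$-homogeneous on the other $2m-1$ points. By Lemma~\ref{down} it is $(m-2)$-homogeneous on them, so $\binom{2m-1}{m-2}$ divides $|H|$. Hence
\[\binom{2m}{m}\Big/\binom{2m-1}{m-2}=2+\frac4{m-1}\]
is an integer, and $m=5$. Now $\binom93=84$ divides $|H|$. A subgroup of order $4$ fixes the point of $X$, so it stabilises a $5$-set by Lemma~\ref{fix}. This is a contradiction.
\end{proof}

The next proof uses the trace argument of Benson \cite{Ben} and G.~Higman.

\begin{lemma}\label{495}
The complementary graphs $J(12,4)_{\{1,3\}}$ and $J(12,4)_{\{2,4\}}$ have no regular group of automorphisms.
\end{lemma}

\begin{proof}
It suffices to treat $J=J(12,4)_{\{1,3\}}$. The graphs $J(n,k)_{\{i\}}$ have common eigenspaces indexed by $j=0,\dots,k$, with eigenvalues $\sum_s(-1)^s\binom js\binom{k-j}{i-s}\binom{n-k-j}{i-s}$ \cite[\S4.2]{Del}. So the adjacency matrix $A$ of $J$ has eigenvalues
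\[(32,20,10,2,-4)+(224,-28,-18,14,-4)=(256,-8,-8,16,-8),\]
all divisible by $8$.

Suppose $G$ is regular, so $|G|=495=9\cdot5\cdot11$. A Sylow $3$-subgroup $T$ is abelian, and $|\Aut T|\in\{6,48\}$ is prime to $55$. So $T$ is central in its normaliser, and by Burnside's theorem it has a normal complement, of order $55$. The unique subgroup $E$ of order $11$ in this complement is normal in $G$. It is centralised by $T$, since $|\Aut E|=10$. Thus $C=E\times T$ is abelian of order $99$.

For $g\in C$, let $a$ be the number of vertices $K$ adjacent to $K^g$. These vertices form a union of $C$-orbits, so $99\mid a$. Also $a=\operatorname{tr}(AP)$, where $P$ is the permutation matrix of $g$. As $P$ has finite order and commutes with $A$, the number $a/8$ is an algebraic integer, so $8\mid a$. Since $a\le495<8\cdot99$, we get $a=0$.

Hence the five orbits of $C$ are independent sets. But the nine $4$-sets containing a given $3$-set are pairwise adjacent, a contradiction.
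\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{Necessity}
Let $G\le\Aut J$ be regular. We may assume that $n,k,I$ are not as in (4) or (5), and go through the cases of Theorem~A. In case (a), Proposition~\ref{sharp} gives (1), (2) or (3). Lemma~\ref{495} excludes case (b).

In case (c) we have $k\ge3$, since $k=2$ would force $I=\{1,2\}$. So Lemma~\ref{equi} with $m=k+1$ excludes this case.

In case (d), the image of $G$ in $S_{2k}$ is transitive on equipartitions and has order dividing $\binom{2k}k$. Hence $k\le3$ by Lemma~\ref{equi}. For $k=2$, every $I$ falls under (4) or (5). For $k=3$, the same is true if $I\setminus\{3\}$ is invariant under $i\mapsto3-i$. So $k=3$ and $|M|=2$, and $G\cap S_6$ has order $10$ or $20$. This group has a normal subgroup generated by a $5$-cycle, so it fixes the sixth point. It also contains an involution, which then fixes a vertex by Lemma~\ref{fix}. This contradicts regularity.

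\subsection*{Sufficiency}
In (1)--(3), $G$ is a subgroup of $S_n$ of order $\binom nk$. It is enough to show that no element $g$ of prime order $p$ stabilises a $k$-set. Suppose one does.

In (1), $p$ is odd, so $g$ fixes two points. This is impossible in $AGL_1(F)$.

In (2) and (3), $|G|=56$ or $4960$, so $p\ne3$. The involutions are translations and stabilise no set of odd size, so $p\ne2$. Hence $g$ fixes three points. But $G$ is $2$-transitive, and a non-identity element fixing $0$ and $1$ is an automorphism of $\mathbb F_{32}$, which fixes nothing else.

In (4), $J$ is complete. In (5), $J$ is a perfect matching or its complement. A group $G$ of the even order $\binom{2k}k$ contains an involution $t$, and right multiplication preserves the perfect matching $\{\{g,tg\}:g\in G\}$. This completes the proof. \qed

\end{document}
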